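\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\EE}{\mathbf E}
\newcommand{\Sine}{\mathrm{Sine}_\beta}

\begin{document}

\title{Bulk universality for general $\beta$-models\\ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of bulk universality, at fixed energy and for every $\beta>0$, for $\beta$-models with
generic real analytic potentials. After Shcherbina's change of variables, a one-cut model becomes the Gaussian
model multiplied by a weight that depends only on the macroscopic fluctuations of the spectrum. We show that these
fluctuations are asymptotically independent of the particles in any shrinking interval, so the weight cannot be
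seen locally. The independence, and the two a priori bounds that we need, come from one integration by parts
formula. The multi-cut case follows by conditioning on the other cuts. The only results on $\beta$-models that
we quote are the law of large numbers, the absence of outliers and the Gaussian limit of Valk\'o and Vir\'ag.
\end{abstract}

\section{Introduction and main results}

Fix $\beta>0$. The $\beta$-model with $n$ particles and potential $V$ on an interval $J\subset\mathbb R$ is the
probability distribution on $J^n$ with density
\begin{equation}\label{model}
Z_n^{-1}e^{\beta H(\bar\lambda)/2},\qquad
H(\bar\lambda)=-n\sum_{i}V(\lambda_i)+\sum_{i\ne j}\log|\lambda_i-\lambda_j| .
\end{equation}
Unless another interval is named, $J=\mathbb R$, the function $V$ is real analytic, and
$V(\lambda)\ge(1+\varepsilon)\log(1+\lambda^2)$ for some $\varepsilon>0$ and all large $|\lambda|$.
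We write $\langle\cdot\rangle_{V,n}$ for the expectation, $\langle\cdot\rangle_{*,n}$ for the expectation
with the Gaussian potential $V^*(\lambda)=\lambda^2/2$, and $\mu_n=n^{-1}\sum_i\delta_{\lambda_i}$ for the
empirical measure.

The equilibrium density $\rho$ is the probability density for which
\begin{equation}\label{EL}
v(\lambda)=2\int\log|\lambda-y|\,\rho(y)\,dy-V(\lambda)
\end{equation}
equals its maximum $v^*$ everywhere on $\sigma=\operatorname{supp}\rho$. For $V^*$ it is
$\rho_{sc}(\lambda)=(2\pi)^{-1}\sqrt{4-\lambda^2}$ on $[-2,2]$. In general $\sigma$ is a finite union of
disjoint intervals, called cuts. The potential is \emph{generic} if $v<v^*$ outside $\sigma$ and, on each cut $[a,b]$,
\begin{equation}\label{rho}
\rho(\lambda)=\frac1{2\pi}P(\lambda)\sqrt{(\lambda-a)(b-\lambda)},\qquad P>0\ \text{ on }[a,b].
\end{equation}
The factor $P$ is analytic near the cut, because $V$ is \cite{DKM}.

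Local statistics at an interior point $\lambda_0$ of $\sigma$ are tested by the observables
\begin{equation}\label{Phi}
\Phi_k(\bar\lambda;\lambda_0)=\prod_{j=1}^k\sum_{i=1}^n\phi_j\big(n\rho(\lambda_0)(\lambda_i-\lambda_0)\big),
\end{equation}
where the $\phi_j$ are continuous and compactly supported. Their expectations determine the rescaled
correlation functions. Bulk universality asserts that the limits depend neither on $V$ nor on $\lambda_0$.

For $\beta=2$ this was proved with orthogonal polynomials \cite{PS97,DKMVZ}, and for $\beta=1,4$ with
matrix kernels \cite{DG,S11}. For arbitrary $\beta$, the Gaussian limit was found by Valk\'o and Vir\'ag \cite{VV}.
Bourgade, Erd\H os and Yau \cite{BEY} proved one-cut universality after a small average in $\lambda_0$.
Shcherbina \cite{S14} obtained it at fixed $\lambda_0$, for one or several cuts, by a change of variables.
Universality of gaps was derived from approximate transport maps by Bekerman, Figalli and Guionnet \cite{BFG}
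and, for several cuts, by Bekerman \cite{B}.

More recent proofs characterize the limiting process. Bourgade and Huang \cite{BH} do so, for rational $\beta$,
by solving the microscopic loop equations. Chabredier and Lebl\'e \cite{CL} use the DLR equations, together with
the local laws of \cite{Pe} and the uniqueness theorem of \cite{EHL}; see also Assiotis \cite{A}.
These characterizations say more than universality, and they take correspondingly more work.

Here we give a short proof of the theorems of \cite{S14}. We keep the first step of that paper. The map that
sends $\rho$ to $\rho_{sc}$ turns a one-cut model into the Gaussian model with an extra weight $e^{F_n}$,
where $F_n$ is a quadratic function of the fluctuation $n(\mu_n-\rho_{sc})$. (Weights of this kind were also studied in
\cite{GV,Ve}.) In \cite{S14} the weight is diagonalized and linearized by a Gaussian integral of growing
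dimension. That integral is then controlled by sharp asymptotics of exponential moments, a second change of
variables and a continuation to complex perturbations. We replace this analysis by two qualitative facts:
\begin{itemize}
\item $F_n$ is tight under both models;
\item under the Gaussian model, $F_n$ is asymptotically independent of the particles in any interval whose length tends to zero.
\end{itemize}
The second fact has a simple reason. Integrating by parts along a vector field $\psi$ shows that a certain linear
statistic is asymptotically Gaussian. If $\psi$ vanishes near the interval, the same computation works with the particles in
the interval frozen, so the statistic is asymptotically independent of them. Such fields are dense in the relevant
norm, because a point has zero $H^{1/2}$ capacity.

The tools are borrowed. Deriving the central limit theorem from the loop equation goes back to Johansson \cite{J};
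see \cite{LLW} for a version in the language of Stein's method. Our bound on local moments is a crude form of the
argument of Bourgade, Mody and Pain \cite{BMP}. The capacity argument is of Mermin--Wagner type \cite{FP};
arguments of that type give stationarity in \cite{CL} and tail triviality of the limit in \cite{AS}. Our contribution is
the direct proof of independence, the observation that independence and tightness suffice, and a reduction
of several cuts to one that needs no estimate on the fluctuations of the filling fractions.

We quote the following results.

\begin{theorem}\label{t:0}
(i) The measures $\mu_n$ converge weakly, in probability, to $\rho(\lambda)d\lambda$.

(ii) If $v<v^*$ on a closed set, then the probability that this set contains a particle tends to zero.

(iii) There is a point process $\Sine$ such that, for the Gaussian model and every sequence $x_n\to x\in(-2,2)$,
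the process $\sum_i\delta_{n\rho_{sc}(x_n)(\lambda_i-x_n)}$ converges in law to $\Sine$ in the vague topology.
\end{theorem}

Parts (i) and (ii) are classical macroscopic facts; see \cite{BPS,J}, \cite[Section 11.1]{PS11} and, for (ii) in this form,
\cite[Lemma 3.1]{BG}. Part (iii) is \cite[Theorem 1]{VV}, rescaled to unit density. It is also used in \cite{S14},
and it concerns only the Gaussian potential.

\begin{theorem}\label{t:1}
Let $V$ be a generic real analytic potential with $\sigma=[-2,2]$. For every $k\ge1$ and all continuous compactly
supported $\phi_1,\dots,\phi_k$,
\begin{equation}\label{main}
\lim_{n\to\infty}\langle\Phi_k(\bar\lambda;\lambda_0)\rangle_{V,n}
=\lim_{n\to\infty}\langle\Phi_k(\bar\lambda;0)\rangle_{*,n}
=\EE\prod_{j=1}^k\sum_{t\in\Sine}\phi_j(t),
\end{equation}
uniformly for $\lambda_0$ in compact subsets of $(-2,2)$.
\end{theorem}

\textbf{Remarks.}

(i) The proof gives a stronger comparison. After the change of variables, the particles in any interval of length $o(1)$,
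in the bulk or at an edge, have the same law as in the Gaussian model up to $o(1)$ in total variation
(Proposition~\ref{p:comp}).

(ii) The argument gives no rate of convergence, and it uses analyticity. Potentials of finite smoothness are
treated in \cite{BFG,CL}.

\begin{theorem}\label{t:2}
Let $V$ be a real analytic potential with any number of cuts, on each of which $\rho$ has the form (\ref{rho}).
Then (\ref{main}) holds uniformly for $\lambda_0$ in compact subsets of the interior of $\sigma$.
\end{theorem}

Section 2 derives Theorem~\ref{t:1} from four lemmas, which are proved in Section 3.
Section 4 contains the proof of Theorem~\ref{t:2}.

\section{Proof of Theorem \ref{t:1}}

Put $\sigma_\varepsilon=[-2-\varepsilon,2+\varepsilon]$ and $X(z)=z^2-4$, with $X^{1/2}(z)\sim z$ at infinity.
Divided differences are denoted by $f[x,y]=(f(x)-f(y))/(x-y)$, with $f[x,x]=f'(x)$. Let
$\Gamma_r=\{2\cosh(r+i\theta):0\le\theta\le2\pi\}$ be the positively oriented ellipse with foci $\pm2$, and let
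$\|f\|_r=\max_{\Gamma_r}|f|$. We always take $n$ large, and we write $\PP[G]$ for the expectation of $G$ under $\PP$.

Suppose that $W$ and $P$ are analytic near $[-2,2]$ and that $\rho=P\rho_{sc}$ is a probability density. The equilibrium
equation
\begin{equation}\label{EL1}
W(x)=2\int\log|x-y|\,\rho(y)\,dy+\mathrm{const},\qquad x\in[-2,2],
\end{equation}
is equivalent to the following identity near the cut:
\begin{equation}\label{EL2}
W'=2g+PX^{1/2},\qquad g(z)=\int\frac{\rho(y)\,dy}{z-y}.
\end{equation}
Indeed, $2g+PX^{1/2}$ is bounded and has no jump across the cut, so it is analytic there, and on the cut it equals
$2\,\mathrm{p.v.}\!\int(x-y)^{-1}\rho(y)dy$.

With Section 4 in mind, we let the potential depend on $n$. Let $\PP_n$ be $\beta$-models with $n$ particles and potentials
$W_n$, on intervals $J_n$ that contain a fixed neighborhood of $[-2,2]$. The index may run through a subsequence.
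We call $(\PP_n)$ \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] There are probability densities $\rho_n=P_n\rho_{sc}$ such that $W_n,\rho_n$ satisfy (\ref{EL1}). The functions $W_n$ and $P_n$
are analytic in a fixed complex neighborhood $U$ of $[-2,2]$ and converge there uniformly to $W$ and $P$,
with $P>0$ on $[-2,2]$.
\item[(R2)] Under $\PP_n$, the measures $\mu_n$ converge weakly in probability to $\rho=P\rho_{sc}$. For each $\varepsilon>0$,
all particles lie in $\sigma_\varepsilon$ with probability tending to one.
\end{itemize}
By Theorem~\ref{t:0}, a generic potential with $\sigma=[-2,2]$ gives a regular sequence with $W_n=V$. If we condition all
particles to lie in an interval containing a fixed neighborhood of $[-2,2]$, a regular sequence stays regular and
changes by $o(1)$ in total variation.

\subsection{Change of variables}

This step follows \cite{S14}. Let $(\PP_n)$ be regular, and let $\zeta_n$ be the increasing bijection of $[-2,2]$ with
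$\rho_n(\zeta_n)\zeta_n'=\rho_{sc}$. Define $\zeta$ from $\rho$ in the same way.

\begin{lemma}\label{l:zeta}
The maps $\zeta_n$ and $\zeta_n^{-1}$ extend analytically to a fixed complex neighborhood of $[-2,2]$ and converge there
uniformly to $\zeta$ and $\zeta^{-1}$. Moreover, $\zeta'>0$ on $[-2,2]$.
\end{lemma}

Choose a convex complex neighborhood $U'$ of $[-2,2]$ so small that $\zeta_n(U')\subset U$ and $\Re\zeta_n'\ge c>0$ in $U'$.
Then the kernels
\[
L_n(x,y)=\log\zeta_n[x,y]
\]
are analytic in $U'\times U'$ and converge locally uniformly there. Subtracting the equations (\ref{EL1}) for $W_n$ and for $V^*$ gives
\begin{equation}\label{WL}
W_n(\zeta_n(x))=V^*(x)+2\int L_n(x,y)\rho_{sc}(y)\,dy+\mathrm{const}
\end{equation}
on $[-2,2]$, and hence in $U'$ by analyticity.

Fix an ellipse $\Gamma=\Gamma_{r_0}\subset U'$, and an interval $I=\sigma_\varepsilon$ inside $\Gamma$ with
$\zeta_n(I)\subset J_n$. Let $\QQ_n$ be the Gaussian model on $I$. Let $\widetilde\PP_n$ be the law of the points
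$x_i=\zeta_n^{-1}(\lambda_i)$, when $\PP_n$ is conditioned on $\zeta_n(I)^n$. Substitute $\lambda_i=\zeta_n(x_i)$ in (\ref{model}).
Using (\ref{WL}) and $\log\zeta_n'(x)=L_n(x,x)$, we obtain
\begin{gather}
d\widetilde\PP_n=\frac{e^{F_n}}{\QQ_n[e^{F_n}]}\,d\QQ_n,\notag\\
F_n=\frac\beta2\iint L_n(x,y)\,dM(x)\,dM(y)+\Big(1-\frac\beta2\Big)\int L_n(x,x)\,dM(x),\label{F}
\end{gather}
where $M=\sum_i\delta_{x_i}-n\rho_{sc}$.

\subsection{Macroscopic fluctuations}

For a regular sequence, let $g_n$ be the Stieltjes transform of $\rho_n$ as in (\ref{EL2}), and put
\[
m_n(z)=\sum_i\frac1{z-\lambda_i}-ng_n(z).
\]

\begin{lemma}\label{l:tight}
For every regular sequence and every $r>0$, the random variables $\|m_n\|_r$ are tight.
\end{lemma}

Under $\QQ_n$, the function $m_n(z)=\int(z-x)^{-1}dM(x)$ is analytic off $I$. We apply Lemma~\ref{l:tight} to an ellipse between $I$ and
$\Gamma$. By Montel's theorem, $m_n$ is then tight as a random element of $C(\Gamma)$.

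\begin{lemma}\label{l:ind}
Let $\Delta_n\subset I$ be intervals shrinking to a point, and let $G_n$ be a measurable $[0,1]$-valued function of the set of
particles in $\Delta_n$. Suppose that under $\QQ_n$, along a subsequence, $(G_n,m_n)$ converges in law to $(G,m)$ in
$[0,1]\times C(\Gamma)$. Then $G$ and $m$ are independent.
\end{lemma}

\subsection{Removing the weight}

\begin{proposition}\label{p:comp}
Let $\Delta_n\subset I$ be intervals with $|\Delta_n|\to0$, and let $G_n$ be a measurable $[0,1]$-valued function of the set of
particles in $\Delta_n$. Then $\widetilde\PP_n[G_n]-\QQ_n[G_n]\to0$.
\end{proposition}

\textit{Proof.} By Cauchy's formula,
\begin{equation}\label{Fm}
F_n=\frac\beta2\oint_\Gamma\oint_\Gamma L_n(z,w)m_n(z)m_n(w)\frac{dz\,dw}{(2\pi i)^2}
+\Big(1-\frac\beta2\Big)\oint_\Gamma L_n(z,z)m_n(z)\frac{dz}{2\pi i},
\end{equation}
where $m_n$ is the Stieltjes transform of $M$. Pass to a subsequence along which $\Delta_n$ shrinks to a point and
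$(G_n,m_n)$ converges in law under $\QQ_n$. The kernels $L_n$ converge, so $(G_n,F_n)$ converges in law under $\QQ_n$ to a pair $(G,F)$
in which $F$ is a finite function of $m$. By Lemma~\ref{l:ind}, $G$ and $F$ are independent.

The variables $F_n$ are also tight under $\widetilde\PP_n$. To see this, write (\ref{F}) in the variables $\lambda_i$. The measure $M$ becomes
$\sum_i\delta_{\lambda_i}-n\rho_n$. The kernel becomes $L_n(\zeta_n^{-1}(\lambda),\zeta_n^{-1}(\lambda'))$, which is analytic and
uniformly bounded in a fixed neighborhood of $[-2,2]^2$. With probability tending to one, the analogue of (\ref{Fm}) holds
on a small ellipse, and Lemma~\ref{l:tight} for $\PP_n$ gives the tightness.

Let $u:\mathbb R\to[0,1]$ be continuous, compactly supported and equal to $1$ on $[-R,R]$. Put $\dot G_n=G_n-\QQ_n[G_n]$. Then
\[
\big|\widetilde\PP_n[\dot G_n]\big|\le
\frac{\big|\QQ_n[\dot G_n\,u(F_n)e^{F_n}]\big|}{\QQ_n[e^{F_n}]}+\widetilde\PP_n\{|F_n|>R\}.
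\]
The numerator tends to zero by independence. The denominator has lower limit at least $\EE e^F>0$.
The last term is small, uniformly in $n$, when $R$ is large. Thus every subsequence has a further subsequence along which
$\widetilde\PP_n[\dot G_n]\to0$. \hfill$\square$

\subsection{Passing to the local limit}

\begin{proposition}\label{p:law}
Let $(\PP_n)$ be regular, let $E_n\to E\in(-2,2)$, and let $\kappa_n/n\to\rho(E)$. Then
$\sum_i\delta_{\kappa_n(\lambda_i-E_n)}$ converges in law to $\Sine$.
\end{proposition}

\textit{Proof.} It suffices to prove that the Laplace functionals converge. Let $\phi\ge0$ be continuous and compactly supported, and put
\[
G_n=\exp\Big\{-\sum_i\phi\big(\kappa_n(\zeta_n(x_i)-E_n)\big)\Big\}.
\]
The Laplace functional under $\PP_n$ is $\widetilde\PP_n[G_n]+o(1)$. Since $G_n$ depends only on the particles within $O(1/n)$ of
$E_n'=\zeta_n^{-1}(E_n)$, this equals $\QQ_n[G_n]+o(1)$ by Proposition~\ref{p:comp}.

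In the variables $t_i=n\rho_{sc}(E_n')(x_i-E_n')$ we have $G_n=\exp\{-\sum_i\phi^{(n)}(t_i)\}$, where the functions $\phi^{(n)}$ are supported
in a fixed compact set. They converge uniformly to $\phi$, because $\rho(\zeta)\zeta'=\rho_{sc}$. By Theorem~\ref{t:0}(iii),
$\QQ_n[G_n]$ tends to the Laplace functional of $\Sine$ at $\phi$. \hfill$\square$

\medskip
The observables $\Phi_k$ are unbounded, so we also need a moment bound.

\begin{lemma}\label{l:mom}
For any real analytic potential $V$, any compact set $S\subset\mathbb R$ and any $p\ge1$,
\[
\limsup_{n\to\infty}\,\sup_{E\in S}\Big\langle\Big(\sum_i\frac1{1+n^2(\lambda_i-E)^2}\Big)^p\Big\rangle_{V,n}<\infty .
\]
\end{lemma}

Now let $E_n\to E\in(-2,2)$. By Proposition~\ref{p:law} with $\kappa_n=n\rho(E_n)$, the variables $\Phi_k(\bar\lambda;E_n)$ converge in law to
$\prod_j\sum_{t\in\Sine}\phi_j(t)$. By Lemma~\ref{l:mom} they are bounded in $L^2$, so their expectations converge as well.
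The sequence $E_n$ was arbitrary, so the convergence is uniform on compact sets. The choice $V=V^*$, $E_n=0$ gives the second
equality in (\ref{main}), and Theorem~\ref{t:1} is proved. \hfill$\square$

\section{Proofs of the auxiliary results}

\textit{Proof of Lemma \ref{l:zeta}.}
Let $N_n$ and $N_{sc}$ be the distribution functions of $\rho_n$ and $\rho_{sc}$, so that $\zeta_n=N_n^{-1}\circ N_{sc}$.
Near an interior point, $N_n$ is analytic with positive derivative. Near $-2$,
\[
N_n(\lambda)=\frac{(\lambda+2)^{3/2}}{2\pi}\int_0^1\sqrt t\,P_n(y_t)\sqrt{2-y_t}\,dt,\qquad y_t=-2+t(\lambda+2),
\]
so $N_n^{2/3}$ is analytic with positive derivative at $-2$. The same holds for $-(1-N_n)^{2/3}$ at $2$. In each case these
functions converge uniformly on a fixed disc, and the limit has positive derivative at the center. Hence they are invertible
on a smaller fixed disc, and their inverses converge. Composing with the corresponding functions for $\rho_{sc}$
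proves the claim near each point of $[-2,2]$, and compactness completes the proof. \hfill$\square$

\medskip
\textit{Integration by parts.}
The other three lemmas rest on one identity. Consider a $\beta$-model on $J$ with smooth potential $W$ and expectation
$\langle\cdot\rangle$. Let $\psi$ be smooth, possibly complex valued, with compact support in the interior of $J$. Put
\begin{align}
\partial_\psi&=\frac1n\sum_i\psi(\lambda_i)\frac{\partial}{\partial\lambda_i},\notag\\
D_\psi&=\frac{\beta n}2\Big(\int W'\psi\,d\mu_n-\iint\psi[x,y]\,d\mu_n(x)\,d\mu_n(y)\Big)
+\Big(\frac\beta2-1\Big)\int\psi'\,d\mu_n .\label{D}
\end{align}
For every $\beta>0$ the density (\ref{model}) is locally absolutely continuous in each variable. Integrating by parts and
symmetrizing the sum over pairs, we get
\begin{equation}\label{ibp}
\langle D_\psi\,G\rangle=\langle\partial_\psi G\rangle
\end{equation}
for every bounded smooth $G$ with bounded gradient. In particular $\langle D_\psi\rangle=0$.

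Let $\psi$ be real. Since $(\psi(x)\partial_x+\psi(y)\partial_y)\psi[x,y]=(\psi\psi')[x,y]-\psi[x,y]^2$, differentiating (\ref{D}) gives
\begin{gather}
\partial_\psi D_\psi=B_\psi+n^{-1}D_{\psi\psi'},\label{dD}\\
B_\psi=\frac\beta2\int W''\psi^2d\mu_n+\frac\beta2\iint\psi[x,y]^2d\mu_n(x)\,d\mu_n(y)
+\frac{2-\beta}{2n}\int(\psi')^2d\mu_n .\notag
\end{gather}
Taking $G=D_\psi$ in (\ref{ibp}), we find
\begin{equation}\label{var}
\langle D_\psi^2\rangle=\langle B_\psi\rangle\le C\|\psi\|_{C^1}^2,
\end{equation}
where $C$ depends only on $\beta$ and on the maximum of $|W''|$ on $\operatorname{supp}\psi$.

\medskip
\textit{Proof of Lemma \ref{l:tight}.}
By the maximum principle it suffices to treat $\|m_n\|_{3r}$ for small $r$. Take $r$ so small that the closed region bounded by
$\Gamma_{2r}$ lies in $U$ and $|P_n|\ge c>0$ on it. Let $\chi$ be a smooth function, equal to $1$ on some $\sigma_\delta$, whose support lies
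inside $\Gamma_r$ and in the interior of every $J_n$. We work on the event that all particles lie in $\sigma_\delta$; its probability tends to one.

For $z\in U\setminus\operatorname{supp}\chi$, put $\psi_z(x)=\chi(x)/(z-x)$ and
\[
e_n(z)=\frac2\beta D_{\psi_z}+\Big(\frac2\beta-1\Big)\int\psi_z'\,d\mu_n .
\]
By (\ref{var}), applied to the real and imaginary parts of $\psi_z$, the expectation of $|e_n(z)|$ is bounded uniformly in $n$ and $z\in\Gamma_{2r}$.

Let $s=g_n+m_n/n$ be the Stieltjes transform of $\mu_n$. On $\sigma_\delta$ we have $\psi_z[x,y]=\psi_z(x)\psi_z(y)$, so (\ref{D}) gives
\[
e_n(z)=n\big(W_n'(z)s(z)-s(z)^2\big)-n\int W_n'[z,x]\,d\mu_n(x).
\]
By (\ref{EL2}), $W_n'-2g_n=P_nX^{1/2}$ and $4(W_n'g_n-g_n^2)=(W_n')^2-P_n^2X$. Therefore
\begin{equation}\label{loop}
P_nX^{1/2}m_n=e_n+\frac{m_n^2}{n}+h_n,
\end{equation}
where
\[
h_n(z)=n\int W_n'[z,x]\,d\mu_n(x)-\frac n4\big(W_n'(z)^2-P_n(z)^2X(z)\big)
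\]
is analytic in $U$. For the Gaussian potential, $P_n=1$ and $h_n=0$.

The function $X^{1/2}m_n$ is analytic off $\sigma_\delta$. It vanishes at infinity, since $m_n=O(z^{-2})$. We divide (\ref{loop}) by $P_n$ and apply
Cauchy's formula. The term $h_n/P_n$ drops out, and for $w\in\Gamma_{3r}$ we get
\[
X^{1/2}(w)\,m_n(w)=\frac1{2\pi i}\oint_{\Gamma_{2r}}\frac{e_n(z)+m_n(z)^2/n}{P_n(z)(w-z)}\,dz .
\]
Hadamard's three circles theorem, applied to $m_n(\xi+\xi^{-1})$, gives $\|m_n\|_{2r}^2\le\|m_n\|_r\|m_n\|_{3r}$. Hence
\[
\|m_n\|_{3r}\le C\oint_{\Gamma_{2r}}|e_n(z)|\,|dz|+C\,\frac{\|m_n\|_r}{n}\,\|m_n\|_{3r}.
\]
By (R1) and (R2), $\|m_n\|_r/n\to0$ in probability. So, with probability tending to one, the last term can be absorbed into
the left-hand side. The remaining integral has bounded expectation. \hfill$\square$

\medskip
\textit{Proof of Lemma \ref{l:ind}.}
Here $\langle\cdot\rangle$ is the expectation under $\QQ_n$. Let $x_*$ be the limit of $\Delta_n$, and let $\psi$ be real, smooth and
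compactly supported in the interior of $I$. By the law of large numbers, (\ref{dD}) and (\ref{var}), both $B_\psi$ and $\partial_\psi D_\psi$
converge in $L^2$ to the constant
\[
\gamma(\psi)=\frac\beta2\int\psi^2\rho_{sc}\,dx+\frac\beta2\iint\psi[x,y]^2\rho_{sc}(x)\rho_{sc}(y)\,dx\,dy .
\]
In particular $\langle D_\psi^2\rangle\to\gamma(\psi)$. We claim that
\begin{equation}\label{ind}
\langle G_ne^{iD_\psi}\rangle-\langle G_n\rangle e^{-\gamma(\psi)/2}\to0 .
\end{equation}

Suppose first that $\psi$ vanishes near $x_*$. For large $n$, the function $G_n$ does not change when one particle moves within
$\operatorname{supp}\psi$. It is therefore a constant factor in each of the integrations by parts that led to (\ref{ibp}). Thus
$f(t)=\langle G_ne^{itD_\psi}\rangle$ satisfies
\[
f'(t)=i\big\langle G_n\,\partial_\psi e^{itD_\psi}\big\rangle
=-t\big\langle G_ne^{itD_\psi}\,\partial_\psi D_\psi\big\rangle=-t\gamma(\psi)f(t)+o(1),
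\]
uniformly for $t\in[0,1]$. This gives (\ref{ind}).

For general $\psi$ we use the Hilbert space $H^{1/2}(\mathbb R)$, with norm
$\|\varphi\|^2=\int\varphi^2dx+\iint\varphi[x,y]^2dx\,dy$. Note that $\gamma(\varphi)\le\beta\|\varphi\|^2$.
Let $\theta$ be smooth, compactly supported and equal to $1$ near $0$. As $\tau\to0$, the functions $\psi(x)\theta((x-x_*)/\tau)$ stay bounded in $H^{1/2}$,
because the double integral is invariant under dilations of $\theta$. They tend to zero in $L^2$, and hence weakly in $H^{1/2}$.
By Mazur's lemma, they have finite convex combinations $\varphi$ with $\gamma(\varphi)$ as small as we like.

Each such $\varphi$ equals $\psi$ near $x_*$, so (\ref{ind}) holds for $\psi-\varphi$. Moreover,
\[
\limsup_{n\to\infty}\big\langle|e^{iD_\psi}-e^{iD_{\psi-\varphi}}|\big\rangle
\le\limsup_{n\to\infty}\langle|D_\varphi|\rangle\le\gamma(\varphi)^{1/2},
\]
and $\gamma^{1/2}$ is a seminorm. Letting $\gamma(\varphi)\to0$ proves (\ref{ind}) for $\psi$.

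Finally, apply (\ref{loop}) to the Gaussian potential and $z\in\Gamma$. By Lemma~\ref{l:tight} and the law of large numbers,
\[
m_n(z)=\frac2\beta X^{-1/2}(z)\,D_{\psi_z}+c(z)+o(1)\quad\text{in probability},
\]
with $c(z)$ deterministic. So every finite combination $\ell(m_n)=\Re\sum_jc_jm_n(z_j)$, with $c_j\in\mathbb C$ and $z_j\in\Gamma$, equals $D_\psi+\mathrm{const}+o(1)$ for some real $\psi$.
Let $u:[0,1]\to[0,1]$ be continuous, and apply (\ref{ind}) to $u(G_n)$ and to $1$. In the limit,
$\EE[u(G)e^{i\ell(m)}]=\EE[u(G)]\,\EE[e^{i\ell(m)}]$. Hence $G$ and $m$ are independent. \hfill$\square$

\medskip
\textit{Proof of Lemma \ref{l:mom}.}
Put $z=E+i/n$ and $s=\int(z-x)^{-1}d\mu_n(x)$. Then
\begin{equation}\label{ward}
\sum_i\frac1{1+n^2(\lambda_i-E)^2}=\frac1{n^2}\sum_i\frac1{|z-\lambda_i|^2}=|\Im s|\le|s|\le n,
\end{equation}
so it suffices to bound the moments of $|s|$. Take $\psi(x)=\chi(x)/(z-x)$, where $\chi:\mathbb R\to[0,1]$ is smooth,
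compactly supported and equal to $1$ on a neighborhood of $S$. The derivative of $\psi(x)-(z-x)^{-1}$ is bounded uniformly in $x$, $n$ and $E\in S$,
and $\chi V'$ is Lipschitz. Together with (\ref{ward}), this gives the deterministic estimates
\begin{gather*}
\iint\psi[x,y]\,d\mu_n(x)\,d\mu_n(y)=s^2+O(1),\qquad\int V'\psi\,d\mu_n=V'(E)s+O(1),\\
\frac1n\int|\psi'|\,d\mu_n\le|s|+O(1).
\end{gather*}
Thus $n^{-1}D_\psi=-\frac\beta2s^2+O(1+|s|)$. Since $|\psi|\le n$, (\ref{ward}) also shows that $|\partial_\psi s|$ and $|\partial_\psi\bar s|$ are at most $n|s|$.
For an integer $l\ge0$, we apply (\ref{ibp}) to $G=s^l\bar s^{\,l+2}$ and obtain
\[
\big\langle|s|^{2l+4}\big\rangle_{V,n}\le C_l\big\langle|s|^{2l+3}+|s|^{2l+2}\big\rangle_{V,n}.
\]
By H\"older's inequality, the left-hand side is bounded uniformly in $n$ and $E\in S$. \hfill$\square$

\section{Proof of Theorem \ref{t:2}}

We condition on the particles away from one cut. The remaining particles feel a slightly perturbed one-cut potential. The next lemma
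is the standard stability of a regular cut (cf.\ \cite{KM}); we include its proof.

\begin{lemma}\label{l:stab}
Let $W$ and $P$ be analytic near $[-2,2]$ and satisfy (\ref{EL2}), where $P>0$ on $[-2,2]$ and $P\rho_{sc}$ is a probability density. Let $W_n$ be real analytic
functions converging to $W$ uniformly in a complex neighborhood of $[-2,2]$. Then there are real affine maps $A_n$, tending to the identity, such that
the potentials $W_n\circ A_n$ satisfy (R1) with the limits $W$ and $P$.
\end{lemma}

\textit{Proof.} Fix a small ellipse around $[-2,2]$. For real $(a,b)$ near $(-2,2)$, put $R(z)=((z-a)(z-b))^{1/2}\sim z$.
Cauchy's formula gives a unique decomposition
\[
\frac{W_n'}{R}=p_n+\frac{2g_n}{R},\qquad p_n(z)=\frac1{2\pi i}\oint\frac{W_n'(w)\,dw}{R(w)(w-z)},
\]
where $p_n$ is analytic inside the ellipse, and $g_n/R$ is analytic off $[a,b]$ and vanishes at infinity. We have $g_n(z)\sim1/z$ at infinity exactly when
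\begin{equation}\label{ends}
\frac1{2\pi i}\oint\frac{W_n'(w)}{R(w)}\,dw=0,\qquad\frac1{2\pi i}\oint\frac{wW_n'(w)}{R(w)}\,dw=2 .
\end{equation}
With $W$ in place of $W_n$ and $(a,b)=(-2,2)$, the decomposition is (\ref{EL2}), so these two real equations hold.
Since $\partial_aR^{-1}=(2(w-a)R)^{-1}$, and similarly for $b$, their Jacobian in $(a,b)$ at this point is
\[
\det\begin{pmatrix}P(-2)/2&P(2)/2\\-P(-2)&P(2)\end{pmatrix}=P(-2)P(2)\ne0 .
\]
By the implicit function theorem, (\ref{ends}) has solutions $(a_n,b_n)\to(-2,2)$. For these, $p_n\to P$ uniformly near $[-2,2]$.
The function $g_n=(W_n'-p_nR)/2$ is bounded near $[a_n,b_n]$, and its jump shows that it is the Stieltjes transform of
$(2\pi)^{-1}p_n(x)\sqrt{(x-a_n)(b_n-x)}$. This density has mass one, because $g_n\sim1/z$. Let $A_n$ be the increasing affine map of $[-2,2]$ onto $[a_n,b_n]$.
Then $W_n\circ A_n$ satisfies (\ref{EL2}) with $P_n=(A_n')^2\,p_n\circ A_n$. \hfill$\square$

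\medskip
Let $E_n\to E$, where $E$ is an interior point of a cut. As at the end of Section 2, Lemma~\ref{l:mom} reduces the theorem to showing that
\[
\xi_n=\sum_i\delta_{n\rho(E_n)(\lambda_i-E_n)}
\]
converges in law to $\Sine$. After an affine change of variables we may assume that the cut is $[-2,2]$. Put $\alpha=\int_{-2}^2\rho(x)\,dx$ and, as in \cite{S14},
\[
W(x)=\frac1\alpha\Big(V(x)-2\int_{\sigma\setminus[-2,2]}\log|x-y|\,\rho(y)\,dy\Big).
\]
By (\ref{EL}) and (\ref{rho}), $W$ and the restriction of $\rho/\alpha$ to $[-2,2]$ satisfy (\ref{EL1}), and hence (\ref{EL2}), with a positive factor $P$.
Just outside the cut, $v'=-\alpha PX^{1/2}$. We can therefore fix an interval $J=\sigma_\varepsilon$ that meets no other cut and satisfies $v<v^*$ on $J\setminus[-2,2]$.

Let $\bar y$ be the set of particles outside $J$, and let $N$ be the number of particles in $J$. Given $\bar y$, the latter form a $\beta$-model on $J$
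with $N$ particles and potential $W_{\bar y}$, where
\begin{equation}\label{Wy}
W_{\bar y}'(z)=\frac nN\Big(V'(z)-\frac2n\sum_{y\in\bar y}\frac1{z-y}\Big),\qquad W_{\bar y}(0)=W(0).
\end{equation}
Let $d$ be a metric for weak convergence. By Theorem~\ref{t:0}(i),(ii), we can choose $\delta_n\to0$ so slowly that the event
\[
\Omega_n=\{d(\mu_n,\rho)\le\delta_n,\ \text{and no particle lies in }J\setminus\sigma_{\delta_n}\}
\]
has probability at least $1-\delta_n^2$. Call $\bar y$ \emph{typical} if the conditional probability of $\Omega_n$ given $\bar y$ is at least $1-\delta_n$.
By Markov's inequality, $\bar y$ is typical with probability at least $1-\delta_n$.

Fix any sequence $\bar y_n$ of typical configurations. Each of them is compatible with $\Omega_n$. Hence $N/n\to\alpha$, and
$n^{-1}\sum_{y\in\bar y_n}\delta_y$ converges weakly to the restriction of $\rho$ to the other cuts. By (\ref{Wy}), $W_{\bar y_n}\to W$ uniformly in a
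complex neighborhood of $[-2,2]$. By typicality, the conditional models satisfy (R2) with limiting density $\rho/\alpha$.

Pass to a subsequence along which $N$ is strictly increasing, and change variables by the maps $A_n$ of Lemma~\ref{l:stab}. The conditional models then form a regular
sequence indexed by $N$. We apply Proposition~\ref{p:law} with center $A_n^{-1}(E_n)\to E$ and scale $n\rho(E_n)A_n'\sim N\rho(E)/\alpha$.
It shows that the conditional law of $\xi_n$ given $\bar y_n$ converges to $\Sine$; the particles outside $J$ do not affect the vague limit.

This holds along a subsequence of every sequence of typical configurations. Thus the conditional Laplace functionals of $\xi_n$ converge uniformly over
typical $\bar y$. Averaging over $\bar y$ shows that $\xi_n$ converges in law to $\Sine$, which proves Theorem~\ref{t:2}. \hfill$\square$

\end{document}
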